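# A short proof of Lenart's growth-diagram rule from Monk's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenart proved a jeu de taquin rule for multiplying a Schubert polynomial $\mathfrak S_v$ by a Schur polynomial in $k$ variables, when $v$ has no descents after $k$ or none before $k$. We give a short, self-contained proof of the full theorem, including independence of the order of rectification. It uses no insertion algorithm, and the only multiplication rule it assumes is Monk's formula.

## 1. The theorem

Permutations lie in $S_\infty$, and transpositions act on positions. A *step* is a Bruhat cover $w\lessdot w(a,b)$ with $a<b$; we name it by its transposition. It is an *$l$-step*, written $\lessdot_l$, if $a\le l<b$. A *chain with labels* $l_1,\dots,l_q$ is a sequence of consecutive steps of which the $i$th is an $l_i$-step. The labels are part of the data. A *$k$-chain* has all labels equal to $k$. We fix $k\ge1$ throughout.

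**Local rule** [Le, Rule 3.1]. Given $u\lessdot_l v\lessdot_k w$, let $v^*$ be the other element strictly between $u$ and $w$. Put $v'=v^*$ if $u\lessdot_k v^*\lessdot_l w$, and $v'=v$ otherwise. This completes the square

$$
\begin{array}{ccc}
v&\xrightarrow{\ k\ }&w\\
{\scriptstyle l}\uparrow&&\uparrow{\scriptstyle l}\\
u&\xrightarrow{\ k\ }&v'
\end{array}
$$

A *growth diagram* is a rectangular array of such squares. Given a chain $\Delta$ from $\mathrm{id}$ to $v$ and a $k$-chain $\Gamma$ from $v$, form the growth diagram with left side $\Delta$ and top row $\Gamma$. Its bottom row is a $k$-chain from $\mathrm{id}$, denoted $\mathrm{jdt}_\Delta(\Gamma)$.

Call a chain from $\mathrm{id}$ *decreasing* if its labels satisfy $k\ge l_1\ge\dots\ge l_q$, and *increasing* if $k\le l_1\le\dots\le l_q$. Call it *monotone* in either case. Write $\mathfrak S_u\mathfrak S_v=\sum_w c_{uv}^w\mathfrak S_w$.

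> **Theorem.** Let $\Delta$ be a monotone chain from $\mathrm{id}$ to $v$.
>
> **(a)** For every $k$-chain $\Gamma$ from $v$, the chain $\mathrm{jdt}_\Delta(\Gamma)$ is independent of the choice of $\Delta$.
>
> **(b)** Let $T$ be any $k$-chain from $\mathrm{id}$ to a permutation $u$. For every $w$, the number of $k$-chains $\Gamma$ from $v$ to $w$ with $\mathrm{jdt}_\Delta(\Gamma)=T$ is $c_{uv}^w$.

The permutations $u$ in (b) are exactly the $k$-Grassmannian ones, whose Schubert polynomials are the Schur polynomials in $k$ variables.

Lenart's main theorem [Le, Theorem 3.8] asserts (a) and (b) for chains $\Delta=(v_0\lessdot\dots\lessdot v_q)$ of the following two kinds.

* **(PL)** No $v_i$ has a descent after $k$. The step ending at $v_{i+1}$ is $(l,\cdot)$ with label $l$, where $l$ is the least non-fixed point of $v_{i+1}$.
* **(PR)** No $v_i$ has a descent before $k$. The step ending at $v_{i+1}$ is $(\cdot,l)$ with label $l-1$, where $l$ is the greatest non-fixed point of $v_{i+1}$.

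In (PL), $v_{i+1}$ has a descent at or after $l$, so $l\le k$. Moreover $v_i$ fixes $1,\dots,l-1$, so the preceding label is at least $l$. Thus (PL) chains are decreasing. Symmetrically, (PR) chains are increasing. The Theorem therefore contains all of Lenart's.

### Previous proofs

I know of two proofs of the growth-diagram rule.

Lenart's proof [Le] rests on Beligan's thesis [Be]. From it he takes an insertion algorithm for chains, a normal form theorem, a Schensted-type bijection, and a product rule derived from the Pieri formula. He then lists thirteen cases of the local rule and checks them against Beligan's plactic relations. That check takes eleven lemmas and more than twenty diagrams.

Huang and Pylyavskyy [HP] extend the rule to all pairs of permutations with separated descents, using chains with monotone labels. They construct left and right insertion on bumpless pipe dreams and prove a technical theorem that the two insertions commute. I do not reprove their extension.

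Other rules for these coefficients, which do not concern the map $\mathrm{jdt}_\Delta$, are due to Kogan [Ko], Knutson and Yong [KY], Huang [Hu], and Knutson and Zinn-Justin [KZ].

### What is new

The contribution is the proof, which has three new ingredients.

1. Part (b) follows from part (a) and Monk's formula in a few lines. This removes insertion, normal forms and the Pieri formula.
2. Monk's formula also shows that the local rule is well defined and reversible, so the table of thirteen cases is not needed.
3. The hard cases of compatibility with the plactic relations are never computed. We show that two bijections agree except possibly at one point, and hence agree everywhere.

Several ideas are borrowed. That slides should respect ascents and plactic relations is Lenart's idea [Le, Lemma 3.13]. The relations are Beligan's, and come from the monoid of Bergeron and Sottile [BS]; see also [ABS]. The closure property at the start of Section 3 is in [HP]. Lemma 5 is Haiman's connectivity argument [Ha]. Proving a product rule by testing it on ring generators is a familiar method; see [BKT]. Everything we need from these sources is proved below.

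### Standard facts

We assume only the following textbook facts; see [BB, Chapter 2] and [Ma].

* **(F1)** For $a<b$, we have $w\lessdot w(a,b)$ if and only if $w(a)<w(b)$ and no $i$ with $a<i<b$ has $w(a)<w(i)<w(b)$.
* **(F2)** A Bruhat interval of length two has exactly two middle elements.
* **(F3)** The $\mathfrak S_w$ form a basis of $\mathbb Z[X_1,X_2,\dots]$, with $\mathfrak S_{\mathrm{id}}=1$. If $w$ has no descent after $k$, then $\mathfrak S_w\in\mathbb Z[X_1,\dots,X_k]$. With $M_l=X_1+\dots+X_l$, Monk's formula says
$$M_l\,\mathfrak S_v=\sum_{v\lessdot_l w}\mathfrak S_w .$$
* **(F4)** For $u,v,w\in S_n$, the number $c_{uv}^w$ is unchanged when all three permutations are conjugated by the longest element $w_0\in S_n$. This is the duality $V_i\mapsto V_{n-i}^\perp$ of the flag variety.

## 2. The local rule

**Lemma 1.** *The local rule is a bijection from chains $u\lessdot_l v\lessdot_k w$ to chains $u\lessdot_k v'\lessdot_l w$. Hence a growth diagram is determined by its left and top sides, and also by its bottom and right sides, and either pair may be prescribed arbitrarily.*

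*Proof.* Both sets of chains are counted by the coefficient of $\mathfrak S_w$ in $M_lM_k\mathfrak S_u$. By (F2) this number is at most $2$. If it is $2$, the rule swaps the two middle elements. If it is $1$, the rule sends the only chain of the first kind to the only chain of the second kind. ∎

A product of two distinct transpositions moves exactly the positions occurring in them. So the bottom and right sides of a square involve only positions occurring in its left and top sides.

Two consecutive *disjoint* steps can always be interchanged. This follows from (F2), since their product has only two factorizations into two transpositions. If the left and top sides of a square are disjoint, the local rule performs this interchange.

## 3. Particles and holes

For $l\le k$, let $P_l$ be the set of permutations whose descents all lie in $[l,k]$. Thus $P_k\subseteq\dots\subseteq P_1$.

Only the step $(i,i+1)$ can create a descent at $i$. Indeed, any other step doing so would be $(i,b)$ or $(a,i+1)$, and then position $i+1$ or $i$, respectively, would violate (F1). So $P_l$ is closed under $l$-steps and $k$-steps. In particular, a step labelled $l$ in a decreasing chain starts in $P_l$.

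A *slide* is a growth diagram of height one, with vertical label $l\le k$ and bottom left corner in $P_l$. All its entries lie in $P_l$. A growth diagram whose left side is a decreasing chain is a stack of slides.

Picture $w\in P_1$ by placing each number $i$ at the *site* $w(i)$ on a line. Call $1,\dots,k$ *particles* and $k+1,k+2,\dots$ *holes*. The holes appear in increasing order. By (F1) we have the following.

* **(P1)** A $k$-step $(c,d)$ is a *jump*: particle $c$ changes places with the first hole $d$ to its right. The jump is allowed exactly when all particles passed over are smaller than $c$.
* **(P2)** If two consecutive steps are jumps of the same particle, they use holes $d$ and $d+1$, in this order, for some $d$.
* **(P3)** In $P_l$, call the particles $1,\dots,l$ *slow*. A slow particle has no smaller particle to its right, so its jumps have length one.

A vertical step $(a,b)$ of a slide has $a\le l$. It either exchanges two particles or is a jump of a slow particle.

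The *word* of a $k$-chain in $P_1$ is the sequence $d_1d_2\dots d_p$ of holes it uses. An *ascent* is an index $i$ with $d_i<d_{i+1}$. Call a square of a slide *special* if its left and top sides are jumps of the same particle.

**Lemma 2.** *Consider a slide.*

1. *If the top of a square uses hole $d$, then its bottom uses hole $d-1$ when the square is special, and hole $d$ otherwise.*
2. *The top and bottom rows have the same ascents.*

*Proof.* (1) Let the top be $(c,d)$. In a special square the left side is $(c,d-1)$, by (P2), and $c$ is the only particle involved. So the bottom is a jump of $c$ from the same permutation as the left side, and equals $(c,d-1)$.

Conversely, suppose the bottom uses a hole $d'\ne d$. Then the left and top sides are not disjoint, so the square involves only $c,d,d'$. The left side involves a particle, so it is a jump of $c$, and the square is special.

(2) In a special square a slow particle jumps twice:
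$$c\circ\circ\ \longrightarrow\ \circ\,c\,\circ\ \longrightarrow\ \circ\circ c .$$
So holes $d-1$ and $d$ are on adjacent sites at both the bottom left and the top right corner. Hence the next top step does not use hole $d$, because no particle can reach it. Also, the previous bottom step does not use hole $d-1$, because it would leave a particle between the two holes.

By (1), an ascent at $i$ could be created only if square $i$ were special and top steps $i,i+1$ used the same hole. It could be destroyed only if square $i+1$ were special and bottom steps $i,i+1$ used the same hole. We have just excluded both. ∎

## 4. Knuth moves

A three-step $k$-chain in $P_1$ is a *peak* if its word satisfies $d_1<d_2\ge d_3$, and a *valley* if $d_1\ge d_2<d_3$. The *Knuth moves* are the following, with the peak written on the left.

* **(A)** Interchange two disjoint steps so that the word changes by $x\,z\,y\leftrightarrow z\,x\,y$, where $x<y\le z$.
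* **(B)** Interchange two disjoint steps so that the word changes by $y\,z\,x\leftrightarrow y\,x\,z$, where $x\le y<z$.
* **(C)** $(c',d)\,(c',d+1)\,(c,d+1)\ \leftrightarrow\ (c,d)\,(c',d)\,(c',d+1)$.

**Lemma 3.** *Each peak or valley admits exactly one Knuth move. The moves thus form a bijection between the peaks and the valleys with given endpoints.*

*Proof.* First we check that (C) takes chains to chains. Let $\alpha,\beta,\gamma,\delta$ be the initial sites of $c',c,d,d+1$. Both sides of (C) end with $d,d+1,c,c'$ on these sites. By (P1), each side is a chain exactly when:

* $\alpha<\beta<\gamma<\delta$;
* every site strictly between $\alpha$ and $\delta$, other than $\gamma$, holds a particle smaller than $c'$;
* every site strictly between $\beta$ and $\gamma$ holds a particle smaller than $c$.

Now take any peak or valley. Comparing $d_1$ with $d_3$ shows that its word has exactly one of the four forms in (A) and (B). If the steps using $x$ and $z$ are disjoint, that move applies. Otherwise they move the same particle, so by (P2) the letter $x$ comes before $z$ and $z=x+1$. This happens exactly when the chain is one side of (C). ∎

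**Lemma 4.** *Apply a Knuth move to three consecutive steps of the top row of a slide, keeping its left side. Then the bottom row changes by the Knuth move on the corresponding three steps, and is otherwise unchanged.*

*Proof.* It suffices to treat slides of width three, provided we also show that the right side is unchanged. Consider all such slides with a given label $l$, bottom left corner $u$ and top right corner $w$. By Lemma 2, the top row is a peak or a valley exactly when the bottom row is. So we may speak of *peak slides* and *valley slides*.

Lemmas 1 and 3 give two bijections from peak slides to valley slides:

* $\varphi$ keeps the left side and applies the Knuth move to the top row;
* $\psi$ keeps the right side and applies the Knuth move to the bottom row.

We must show that $\varphi=\psi$. Call a peak slide *exceptional* if its left side followed by its top row has one of the forms

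$$
\begin{array}{lcccc}
\text{(i)}& (a,b)& (c',d)& (c',d+1)& (\,\cdot\,,d+1),\\
\text{(ii)}& (c',d)& (\,\cdot\,,d)& (c',d+1)& (\,\cdot\,,d+1).
\end{array}
$$

We show that $\varphi$ and $\psi$ agree on all other peak slides, and that at most one slide is exceptional. This suffices, because two bijections between the same sets cannot differ at exactly one point.

**Step 1. If $D$ is not exceptional, then $\varphi(D)=\psi(D)$.**

Since $D$ is not of form (i), the move on its top row is (A) or (B). It interchanges disjoint jumps $s=(c,x)$ and $t=(c',z)$ with $x<z$. Let $\tau=(a,b)$ be the vertical step immediately to their left, and let $v$ be its upper end. Both are common to $D$ and $\varphi(D)$.

Both jumps are available at $v$, so
$$v(c)<v(x)<v(c')<v(z).$$
Also $a\le k$ and $v(a)>v(b)$. Hence, if $\tau$ meets both $s$ and $t$, it is $(c',x)$ or $(c',c)$. This leaves three cases.

*Case $\tau=(c',x)$.* We show that this does not occur. By (P2), $z=x+1$. If the move were (A), then $D$ would have form (ii). If it were (B), then $D$ and $\varphi(D)$ would share their first square. By Lemma 2(1), the second bottom step would use hole $x$ in both. But a peak and a valley cannot begin with the same two letters.

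*Case $\tau=(c',c)$, so that $c'<c$.* At the lower end of $\tau$, the left-to-right order is $c',x,c,z$. Whichever of the two holes is used first, only $c'$ of these two particles can reach $x$. Likewise only $c$ can reach $z$, because $c'$ cannot pass $c$. So by Lemma 2(1) the local rule gives $\tau s\mapsto(c',x)\,\tau$ and $\tau t\mapsto(c,z)\,\tau$, in either order.

*Case $\tau$ is disjoint from one of $s,t$.* Call that jump $r$, and the other one $r'$. Every two-step chain with product $\tau r'$ is disjoint from $r$, so it can be interchanged with $r$. Hence the local rule has the same effect $\tau r'\mapsto\sigma\tau'$ before and after $r$. The bottom steps are $\sigma,r$ in one diagram and $r,\sigma$ in the other.

In the last two cases, the bottom rows of $D$ and $\varphi(D)$ differ by an interchange of consecutive disjoint steps. One row is a peak and the other a valley, so this interchange is a move (A) or (B). Thus $\varphi(D)=\psi(D)$.

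**Step 2. At most one slide is exceptional.**

In an exceptional slide, let $\gamma$ and $\delta$ be the sites where the jumps $(c',d)$ and $(c',d+1)$ land, and put $\beta=w(d+1)$. The last two jumps go from $\gamma$ to $\delta$ and from $\beta$ to $\gamma$, and
$$w(d)<\beta<\gamma<\delta .$$
Holes only move left. So between $u$ and $w$, holes $d$ and $d+1$ each move by at least two sites. Any other hole can be moved only by the left side, and so by at most one site, by (P3). Therefore $u$ and $w$ determine $d$, and hence $\beta$.

We have $\gamma=u(d)$ and $\delta=u(d+1)$, unless the slide has form (i) with $b\in\{d,d+1\}$. In that event the slow particle $a$ moves one site, to $u(b)$. It stays there, since the three later jumps start at sites $\le\gamma<u(b)$. Thus:

> $(*)$ Either $\gamma=u(d)$, or else $\gamma=u(d)-1$ and in $w$ the site $u(d)$ holds a slow particle. The same holds for $\delta$ and $u(d+1)$.

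Take a second exceptional slide, with sites $\tilde\gamma,\tilde\delta$. If $\gamma<\tilde\gamma$, then by $(*)$ the particle at $\tilde\gamma$ in $w$ is slow. But in the second slide this particle jumps there from $\beta$, and $\beta<\gamma<\tilde\gamma$. This contradicts (P3). By symmetry, $\gamma=\tilde\gamma$. The same argument, applied to the jump from $\gamma$ to $\tilde\delta$, gives $\delta=\tilde\delta$.

So the two slides share their last two top steps, and in particular $c'$. They also have the same form: $c'$ is slow in (ii), whereas in (i) it jumps from $w(d)$ over $\beta$ and is not slow. Hence three of their four listed steps agree. So does the fourth, since the product of the four is $u^{-1}w$. ∎

## 5. Proof of the Theorem

The $k$-chains from $\mathrm{id}$ stay in $P_k$, where every particle is slow. Identify $u\in P_k$ with the Young diagram, with at most $k$ rows, whose $j$th column has length $k+j-u(k+j)$. Jumping into hole $k+j$ is then the same as adding a box to column $j$. So $k$-chains from $\mathrm{id}$ are standard Young tableaux. After subtracting $k$ from each letter, the word of a tableau lists the columns of its successive boxes.

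**Lemma 5.** *Any two standard tableaux of the same shape $\mu$ are connected by Knuth moves.*

*Proof.* Use induction on $|\mu|$. Tableaux with the same last box are connected by the induction hypothesis. Suppose the last boxes lie in columns $i<j$, and remove both from $\mu$. In the remaining shape, column $j-1$ is longer than column $j$, so it ends in a removable box. Hence some tableau of shape $\mu$ has a word ending in $j-1,\,j,\,i$. Move (B) turns this ending into $j-1,\,i,\,j$, which links the two choices of last box. ∎

### Part (a) for decreasing chains

Let $\Delta_1,\Delta_2$ be decreasing chains from $\mathrm{id}$ to $v$. By Lemmas 2 and 4, the maps $\mathrm{jdt}_{\Delta_1}$ and $\mathrm{jdt}_{\Delta_2}$ preserve ascents and commute with Knuth moves.

We show that they agree on $\Gamma$ by induction on its length, the empty chain being trivial. Deleting the last step of $\Gamma$ deletes the last step of both images. So the two images consist of the same tableau $S$, of shape $\mu$ say, followed by one box. Suppose these last boxes lie in different columns $i<j$.

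Since a box can be added to column $j$ of $\mu$, column $j-1$ ends in a removable box. By Lemma 5, some sequence of Knuth moves turns $S$ into a tableau ending with that box.

Perform Knuth moves at the same places in $\Gamma$. This is possible by Lemma 3, because at every stage the chain has the same ascents as its images. We obtain a chain whose two images have words ending in $j-1,\,i$ and in $j-1,\,j$. The second ending is an ascent and the first is not. This is a contradiction, since both maps preserve ascents. ∎

### Part (b) for decreasing chains

By (a) we may write $\mathrm{jdt}$ without a subscript. Define a linear operator $L$ on $\mathbb Z[X_1,X_2,\dots]$ as follows. If $v$ is the end of a decreasing chain, put
$$L(\mathfrak S_v)=\sum_{\Gamma}\mathfrak S_{\mathrm{end}(\Gamma)},$$
summed over the $k$-chains $\Gamma$ from $v$ with $\mathrm{jdt}(\Gamma)=T$. Put $L(\mathfrak S_v)=0$ for all other $v$.

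Fix labels $k\ge l_1\ge\dots\ge l_q$. Let $\Delta$ run over the chains from $\mathrm{id}$ with these labels, and $\Delta'$ over the chains from $u$ with these labels. Then

$$
L(M_{l_1}\cdots M_{l_q})
=\sum_{\Delta}\ \sum_{\Gamma:\ \mathrm{jdt}_\Delta(\Gamma)=T}\mathfrak S_{\mathrm{end}(\Gamma)}
=\sum_{\Delta'}\mathfrak S_{\mathrm{end}(\Delta')}
=\mathfrak S_u\,M_{l_1}\cdots M_{l_q}.
$$

The outer equalities come from Monk's formula. The middle one is Lemma 1: both sums run over the growth diagrams with bottom row $T$ and vertical labels $l_1,\dots,l_q$.

The products $M_{l_1}\cdots M_{l_q}$ span $\mathbb Z[M_1,\dots,M_k]=\mathbb Z[X_1,\dots,X_k]$. So on this ring $L$ is multiplication by $\mathfrak S_u$. The end $v$ of a decreasing chain lies in $P_1$, so $\mathfrak S_v$ belongs to this ring by (F3). Hence $L(\mathfrak S_v)=\mathfrak S_u\mathfrak S_v$. Comparing coefficients of $\mathfrak S_w$ gives (b). ∎

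### Increasing chains

Choose $n>k$ so that the given permutations lie in $S_n$. Every entry of a growth diagram lies below its top right corner in Bruhat order, and so lies in $S_n$ too.

Conjugation by $w_0$ is an automorphism of Bruhat order taking $l$-steps to $(n-l)$-steps. It therefore preserves the local rule, and it takes increasing chains for $k$ to decreasing chains for $n-k$. With (F4), this gives (a) and (b) for increasing chains.

Finally, suppose $v$ is the end of both a decreasing and an increasing chain. Every descent of $v$ occurs as a label in each chain, so $v\in P_k$. Then there is a $k$-chain from $\mathrm{id}$ to $v$. It is both decreasing and increasing, so the two kinds of chain give the same map $\mathrm{jdt}$. This completes the proof. ∎
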